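# Instance-optimal quantum spectroscopy of complex resonances, residues and exceptional points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optical response of a dissipative system is fixed by complex poles, biorthogonal residues and, at exceptional points, higher Laurent coefficients. We determine the quantum query cost of estimating these quantities to high precision, including its leading constant. With $Q$ queries to a block encoding of the Hamiltonian, the optimal root-mean-square error is asymptotically $\pi\chi/(2Q)$, where $\chi$ is the first-order sensitivity of the requested quantity on the given input. Our algorithm attains this value without knowing $\chi$, and no algorithm does better throughout a shrinking neighbourhood of the input. Worst-case gap and overlap bounds enter only through an additive polynomial overhead, independent of the precision and the Hilbert-space dimension. The method turns the Hermitian dilation into a one-query unitary loop and rebalances it by a hyperbolic rotation that mixes forward and inverse queries. It applies at exceptional points of any order.

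---

A line shape does not identify the resonances behind it. In an effective non-Hermitian description, each pole carries a complex residue built from left and right eigenvectors, and overlapping poles interfere. At an exceptional point (EP), the separate residues cease to exist and the resolvent acquires a higher-order pole. It is therefore natural to ask how much quantum computation each of these quantities requires.

Mahmoudi *et al.* [1] obtain residues by Gaussian filtering of a Hermitian dilation. Their analysis assumes an exactly located simple pole, and their sampled estimators use order $\varepsilon^{-2}$ circuits for error $\varepsilon$. As they note, the filter does not give the higher-order coefficient at an EP. Other algorithms estimate eigenvalues or singular values [2–5]. In particular, Ref. [4] reaches $\widetilde O(1/\varepsilon)$ scaling for complex eigenvalues, with a prefactor depending on the number, weights and separation of the modes. The strongest route to residues known to us applies amplitude estimation [6] to the oblique eigenprojector $\Pi$ of Dalzell and Su [7]. Under their spectral-set condition it costs $\widetilde O(\rho\|\Pi\|/\varepsilon)$ queries, where $\rho$ bounds the resolvent on the contour. In metrology, optimal precision for one function of many Hamiltonian parameters is known [8,9]. The two-stage scheme of Ref. [8], however, starts by estimating every parameter, and a black-box many-body Hamiltonian has exponentially many.

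Here we show that, on every input and with a dimension-independent overhead, the leading cost is $\pi\chi/(2\varepsilon)$. For residues, $\chi\le4\rho\|\Pi\|$ always holds, and $\chi$ can stay bounded while $\rho$ diverges. The same result covers poles, general biorthogonal observables and the Laurent coefficients at an EP. Proofs are in the Supplemental Material (SM).

*Spectral quantities and their sensitivity.—* Let $H=PUP$ on the range $\mathcal H$ of a known projector $P$, where $U$ is an unknown unitary on a finite-dimensional space $\mathcal E$. Energies are thus measured in units of the block-encoding normalisation. One *query* applies $U$, $U^\dagger$ or the identity, as selected by a control register. For known unit probe states $s,d\in\mathcal H$, write

$$R(z)=(z-H)^{-1},\qquad G(z)=\langle d|R(z)|s\rangle .$$

We assume that a cluster of poles has been located coarsely.

**(A1)** For known $|z_0|\le1$, $0<h\le1$ and $\rho\ge1$, we have $\|R(z)\|\le\rho$ whenever $h/2\le|z-z_0|\le2h$.

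Every eigenvalue, defective or not, is surrounded by such an annulus. Let $\Pi$ be the spectral projector of the enclosed poles. With $u=(z-z_0)/h$, define the contour moments [10]

$$\mu_j=\frac1{2\pi i}\oint_{|u|=1}u^jG(z)\,dz=\langle d|\Big(\frac{H-z_0}{h}\Big)^{j}\Pi|s\rangle,\qquad 0\le j<K. \tag{1}$$

**(A2)** The target is $F=\Phi(\mu)$ for a known real function $\Phi$. On the ball of radius $1/\Lambda$ about the true $\mu\in\mathbb C^K$, it is $C^2$, with value, gradient and Hessian bounded by a known $\Lambda\ge1$.

For a single simple pole, the residue is $f_\alpha=\mu_0$ and, if $f_\alpha\ne0$, the position is $z_\alpha=z_0+h\mu_1/\mu_0$. Real and imaginary parts are treated as separate targets.

The sensitivity of $F$ to the oracle, and its ordinary condition number, are

$$\chi=\max_{W=W^\dagger,\ \|W\|\le1}\partial_\tau F(Ue^{i\tau W})\big|_{0},\qquad \operatorname{cond}F=\max_{\|\Delta\|\le1}\partial_\tau F(H+\tau\Delta)\big|_{0}. \tag{2}$$

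They obey $\sqrt{1-\|H\|^2}\,\operatorname{cond}F\le\chi\le\operatorname{cond}F$ (Proposition 1).

*Optimal cost of reconstruction.—* Fix $0<\eta\le1$ and put $M=2+\rho+K+\Lambda+1/\eta$. There is an absolute constant $c_*$ such that, for every $Q\ge M^{c_*}$, one $Q$-query algorithm achieves

$$\big[\mathbb E(\widehat F-F)^2\big]^{1/2}\le\frac{\pi(\chi+\eta)}{2Q} \tag{3}$$

on every input satisfying (A1) and (A2) (Theorem 1). Conversely, every $Q$-query algorithm has error at least $\pi(\chi-\eta)/(2Q)$ on some input within distance $Q^{-2/3}$ of the given $U$ (Theorem 2). Error $\varepsilon$ is therefore reached with

$$Q=\frac{\pi(\chi+\eta)}{2\varepsilon}+\operatorname{poly}(\rho,K,\Lambda,1/\eta) \tag{4}$$

queries, and the coefficient $\pi\chi/2$ cannot be lowered.

*From the Hermitian dilation to a single phase.—* A short pilot run reduces $F$ to a linear combination of values of $G$ on the contour. The Hermitian dilation then writes this combination, up to a known constant, as

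$$Y=\operatorname{Im}\langle e|x\rangle,\qquad x=Vx+e . \tag{5}$$

Here $e$ is a known vector and $V$ is a unitary containing one query. Given a coarse estimate $t$ of $Y$, a known rank-one phase shift of $V$ makes $x$ an approximate eigenvector, with eigenphase close to $(t-Y)/\|x\|^2$. The final stage prepares $x$ once and measures this phase, giving error $\pi\|x\|^2/(2Q)$ to leading order.

In general $\|x\|^2$ exceeds $\chi$, because contributions that cancel in the derivative add in the norm. The central step removes this excess. Hyperbolic rotations between the branches that query $U$ and those that query $U^\dagger$ preserve the form of Eq. (5), and shift $Y$ by a known constant. The infimum of $\|x\|^2$ over these rotations is exactly the sensitivity of $Y$ (Proposition 6). A near-optimal rotation depends only on a reduced matrix of $x$ on the branch register, whose dimension is $O(K+\log(\rho Q))$. It can therefore be learned without tomography of $H$.

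*Poles, residues and biorthogonal observables.—* For a simple pole with unit eigenvectors $l_\alpha,r_\alpha$, let $R_\alpha=(z_\alpha-H)^{-1}(1-\Pi)$ be the reduced resolvent. Then (SM Sec. VI)

$$\operatorname{cond}z_\alpha=\frac1{|\langle l_\alpha|r_\alpha\rangle|},\qquad \operatorname{cond}\frac{\langle l_\alpha|O|r_\alpha\rangle}{\langle l_\alpha|r_\alpha\rangle}=\|R_\alpha O\Pi+\Pi OR_\alpha\|_1 , \tag{6}$$

where $\|\cdot\|_1$ is the trace norm. The leading cost of a pole is thus set by the square root of its own Petermann factor, whatever its nonzero optical weight.

Taking $O=|s\rangle\langle d|$ gives the residue, with $\operatorname{cond}f_\alpha\le4\rho\|\Pi\|$. To see how loose this bound can be, take a resonance with a weak neighbour:

$$H=\operatorname{diag}(0,\delta,\tfrac12),\qquad s=d=\big(2^{-1/2},\ \delta,\ (\tfrac12-\delta^2)^{1/2}\big),\qquad0<\delta\le\tfrac14 .$$

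Any contour isolating the pole at $0$ has $\rho\ge1/\delta$, so the projector route costs order $1/(\delta\varepsilon)$. Yet $\operatorname{cond}f_\alpha\le\sqrt6$, and Eq. (4) gives $O(1/\varepsilon)+\operatorname{poly}(1/\delta)$.

The result extends to any known bounded operator $O$ (Corollary 1). For a Hermitian ground state $\psi$ and Hermitian $O$, the coefficient of $1/\varepsilon$ is at most $\pi(\|R_\alpha O\psi\|+\eta)$. This replaces the inverse gap in reflection-based estimation of observables [11].

*Passing through an exceptional point.—* On resonance, the plasmon-molecule model of Ref. [1] can be written $H=\bar z+g\sigma_x-ig_{\rm EP}\sigma_z$, with $g,g_{\rm EP}>0$. Its poles are $\bar z\pm\Omega$, where $\Omega^2=g^2-g_{\rm EP}^2$. For a plasmon probe,

$$\operatorname{cond}z_\pm=\frac{\max(g,g_{\rm EP})}{|\Omega|},\qquad \operatorname{cond}f_\pm=\frac{g\max(g,g_{\rm EP})}{2|\Omega|^3}. \tag{7}$$

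By Theorem 2, the cubic divergence applies to every black-box method that reports separate residues at high precision. Near an EP of order $m$, the cost can grow as the inverse splitting to the power $2m-1$.

The divergence disappears when the $m$ poles are treated together. Let $\bar z$ be their mean and put $c_j=\langle d|(H-\bar z)^j\Pi|s\rangle$. At the EP, the principal part of the response is

$$\sum_{j=0}^{m-1}\frac{c_j}{(\omega-\bar z)^{j+1}} . \tag{8}$$

If the highest-order pole is visible, meaning $c_{m-1}\neq0$, then $\bar z$ and all $c_j$ satisfy (A2) with one value of $\Lambda$ throughout a neighbourhood of the EP (Proposition 8). Each is obtained at the optimal $O(1/\varepsilon)$ cost, uniformly in the splitting and without knowing the EP's exact position.

*Discussion.—* At high precision, the quantum cost of a spectral quantity is set by its sensitivity. The price of isolating a resonance does not have to multiply $1/\varepsilon$.

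The result has several limits. We have not optimised the exponent $c_*$, and existing methods may be cheaper at low precision. The final circuit is coherent over almost all $Q$ queries, whereas the circuits of Ref. [1] are short. The annulus is an input, and the exact constant refers to one real target at a time. Finally, optimality is in the black-box model, so prior structural knowledge of $H$ can lower the cost.

---

# Supplemental Material

## I. Mathematical Formulation

Throughout, $O^*(y)$ denotes a quantity bounded in modulus by $y(M\log Q)^c$ for an absolute constant $c$. The constant $c_*$ in $Q\ge M^{c_*}$ is chosen last. Each of the finitely many terms $O^*(Q^{-\theta})$, $\theta>0$, that occur can then be made smaller than any fixed power of $1/M$. We write $\chi_Y$ for the sensitivity (2) of a function $Y(U)$, and suppress tensor factors of the identity.

We use two standard tools.

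- *Inversion* [12]. From a constant-normalisation block encoding of $X$ with $\|X^{-1}\|\le L$, one can block encode $X^{-1}$ with normalisation $O(L)$ and error $\delta$, using $O(L\log(L/\delta))$ calls.
- *Amplitude estimation* [6]. A matrix element of a unitary circuit can be estimated to error $\xi$, with failure probability $\delta$, using $O(\xi^{-1}\log(1/\delta))$ controlled calls to the circuit and its inverse.

Consider a product of boundedly many known operators, queries and such inverses, all of norm $O^*(1)$. Its matrix element between known vectors of norm $O^*(1)$ can thus be estimated to error $\xi\in[Q^{-2},1]$, with failure probability $Q^{-4}$, using $O^*(1/\xi)$ queries. We call this a *pilot estimate*.

**Proposition 1 (Sensitivity and conditioning).** $\sqrt{1-\|H\|^2}\,\operatorname{cond}F\le\chi\le\operatorname{cond}F$.

*Proof.* The direction $W$ changes $H$ at rate $iPUWP$, whose norm is at most $\|W\|$. This gives the upper bound.

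For the lower bound, assume $\|H\|<1$. With $P^\perp=1-P$, the block $U_{12}=PUP^\perp$ satisfies $U_{12}U_{12}^\dagger=1-HH^\dagger$ on $\mathcal H$. Given $\Delta$, put $X=-iU_{12}^\dagger(1-HH^\dagger)^{-1}\Delta$ and $W=X+X^\dagger$. Since $X$ maps $\mathcal H$ to $\mathcal H^\perp$, we have $iPUWP=\Delta$ and $\|W\|=\|X\|\le\|\Delta\|/\sqrt{1-\|H\|^2}$. ∎

The usual trapezoidal estimate [13] controls both the moments and their derivatives.

**Proposition 2 (Quadrature).** Let $n=K+\lceil\log_2(4\rho^2Q^2)\rceil$, $u_l=e^{2\pi il/n}$ and $\zeta_l=z_0+hu_l$. Define

$$\mu_j^{(n)}=\frac hn\sum_{l=0}^{n-1}u_l^{\,j+1}G(\zeta_l).$$

For $j<K$, the difference $\mu_j^{(n)}-\mu_j$ and its derivative along any $\|W\|\le1$ have modulus at most $Q^{-2}$.

*Proof.* Expand $hG(z_0+hu)=\sum_pg_pu^p$. Cauchy's estimates on $|u|=2^{\pm1}$ give $|g_p|\le\rho2^{-|p|}$. Now $\mu_j=g_{-j-1}$ and $\mu_j^{(n)}=\sum_pg_{pn-j-1}$, so the difference is at most $4\rho2^{K-n}$. The derivative of $G$ is $\langle d|R\,(iPUWP)\,R|s\rangle$, which is analytic and bounded by $\rho^2$ on the annulus. The same argument bounds the derivative of the difference by $4\rho^22^{K-n}\le Q^{-2}$. ∎

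## II. The Hermitian Dilation as a Unitary Loop

Let $\mathcal K=\mathcal K_+\oplus\mathcal K_-$ be a register of dimension $k$, and let $J=\pm1$ on $\mathcal K_\pm$. Let $\mathbf U$ act as $U$ on $\mathcal K_+\otimes\mathcal E$ and as $U^\dagger$ on $\mathcal K_-\otimes\mathcal E$. It costs one query.

A *loop* consists of a known unitary $A$ and a known vector $e\ne0$ on $\mathcal K\otimes\mathcal E$. We set

$$V=A\mathbf U,\qquad x=(1-V)^{-1}e,\qquad Y=\operatorname{Im}\langle e|x\rangle ,$$

and call the loop *$L$-stable* if $\|(1-V)^{-1}\|\le L$. The vector $x$ plays the role of the catalyst in a transducer [14]. Since $\|x-e\|=\|x\|$,

$$\langle e|x\rangle=\tfrac12\|e\|^2+iY . \tag{S1}$$

The next construction modifies the qubitisation walk [15] of the dilation by a Cayley transform.

**Proposition 3 (Loop representation).** Let $Z$ be a known operator on $\mathbb C^n\otimes\mathcal H$ with $\|Z\|\le3$ and $\|(Z-H)^{-1}\|\le\rho$. For known vectors $\mathbf s,\mathbf d$, not both zero, there is a $(1+3\rho)$-stable loop with $k=2n$ and

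$$Y=\operatorname{Re}\langle\mathbf d|(Z-H)^{-1}|\mathbf s\rangle+\text{a known constant}.$$

It satisfies $\|b\|/2\le\|e\|\le2\|b\|$, where $b=(\mathbf s/4,\ \mathbf d)^{\mathsf T}$.

*Proof.* Order the branches so that $\mathbf U=\operatorname{diag}(U^\dagger,U)$. Define

$$\mathcal U=\sigma_x\mathbf U=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},\qquad B=\begin{pmatrix}0&Z\\Z^\dagger&0\end{pmatrix},\qquad \mathcal P=P\,\mathcal UP-B .$$

Then $\mathcal U$ is a Hermitian involution. On the range of $P$, the operator $\mathcal P$ is the Hermitian dilation of $H-Z$, so $\|\mathcal P^{-1}\|\le\rho$ there. Put

$$E=P(1-iB)^{-1}P,\qquad A=-i(2E-1)\sigma_x,\qquad e=2iEb .$$

The operator $2E-1$ equals $(1+iB)(1-iB)^{-1}$ on the range of $P$ and $-1$ on its complement. Hence $A$ is unitary. The bounds on $\|e\|$ hold because the singular values of $1-iB$ lie in $[1,\sqrt{10}]$.

Using $-i\,\mathcal U(1+i\,\mathcal U)=1-i\,\mathcal U$, we find

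$$(1-V)(1+i\,\mathcal U)=2-2E(1-i\,\mathcal U)=2P^\perp+2iE\,(\mathcal P+P\,\mathcal UP^\perp).$$

The right side is block triangular. It maps $\psi$ to $y$ exactly when

$$P^\perp\psi=\tfrac12P^\perp y,\qquad P\psi=\tfrac12\mathcal P^{-1}\big[-i(1-iB)Py-P\,\mathcal UP^\perp y\big].$$

Since $(1+i\,\mathcal U)/\sqrt2$ is unitary, $\|(1-V)^{-1}\|\le[1+(\sqrt{10}+1)\rho]/\sqrt2\le1+3\rho$.

For $y=e$ we obtain $\psi=\mathcal P^{-1}b$ and $x=(1+i\,\mathcal U)\psi$. Thus $Px=(1+iB)\psi+ib$, and

$$\langle e|x\rangle=-2i\langle b|\mathcal P^{-1}|b\rangle+2\langle b|E^\dagger|b\rangle .$$

The last term is known, and $\langle b|\mathcal P^{-1}|b\rangle=\frac12\operatorname{Re}\langle\mathbf d|(H-Z)^{-1}|\mathbf s\rangle$. ∎

**Proposition 4 (Sensitivity of a loop).** Let $a=(x_+,U^\dagger x_-)$, where $x_\pm$ are the two branches of $x$, and let $\Gamma=\operatorname{Tr}_{\mathcal E}|a\rangle\langle a|$. Then

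$$\chi_Y=\|\Gamma^{1/2}J\,\Gamma^{1/2}\|_1\le\|x\|^2 .$$

*Proof.* Unitarity gives $(1-V^\dagger)^{-1}e=-Vx$. Along $Ue^{i\tau W}$, therefore,

$$\partial_\tau\langle e|x\rangle=\langle e|(1-V)^{-1}A(\partial_\tau\mathbf U)|x\rangle=-\langle x|\mathbf U^\dagger\partial_\tau\mathbf U|x\rangle .$$

The operator $\mathbf U^\dagger\partial_\tau\mathbf U$ equals $iW$ on the $+$ branch and $-iUWU^\dagger$ on the $-$ branch. Hence $\partial_\tau Y=-\langle a|J\otimes W|a\rangle$. Maximising over $W$ gives $\chi_Y=\|\operatorname{Tr}_{\mathcal K}(J|a\rangle\langle a|)\|_1\le\|a\|^2=\|x\|^2$.

In a Schmidt decomposition $a=\sum_i\sqrt{p_i}\,|i\rangle|\phi_i\rangle$, this partial trace is $\sum_{i,j}\sqrt{p_ip_j}\,\langle j|J|i\rangle\,|\phi_i\rangle\langle\phi_j|$. Its matrix is the transpose of that of $\Gamma^{1/2}J\Gamma^{1/2}$ on the support of $\Gamma$, so the trace norms agree. ∎

## III. Hyperbolic Rebalancing

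We now close the gap between $\chi_Y$ and $\|x\|^2$. The map $A\mapsto A'$ below is a linear-fractional transformation of the classical kind [16], chosen so that the oracle $\mathbf U$ stays fixed.

**Proposition 5 (Equivalent loops).** Let $T>0$ act on $\mathcal K$ and satisfy $JTJ=T^{-1}$. With $C=(T+T^{-1})/2$ and $S=(T-T^{-1})/2$, define

$$A'=(CA+S)(SA+C)^{-1},\qquad e'=(C-A'S)e .$$

If $(A,e)$ is $L$-stable, then $(A',e')$ is a $\|T\|^3L$-stable loop, and

$$Y'=Y+\operatorname{Im}\langle e'|C|e\rangle,\qquad \|x'\|^2=\operatorname{Tr}(T^2\Gamma),\qquad \|T\|^{-2}\le\frac{\|e'\|}{\|e\|}\le\|T\| .$$

*Proof.* The Hermitian matrices $C$ and $S$ commute, and $C^2-S^2=1$. Since $\|T^{-1}\|=\|T\|$,

$$\|C\|+\|S\|=\|T\|,\qquad\|C^{-1}\|\le1,\qquad\|SC^{-1}\|=\frac{\|T\|^2-1}{\|T\|^2+1}.$$

A Neumann series shows that $SA+C$ is invertible. Expanding both sides gives $(CA+S)^\dagger(CA+S)=(SA+C)^\dagger(SA+C)$, so $A'$ is unitary. A second Neumann series gives $\|(C-A'S)^{-1}\|\le(\|T\|^2+1)/2\le\|T\|^2$. The bounds on $\|e'\|$ follow.

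The matrix $C$ preserves the two branches and $S$ exchanges them. Hence $\mathbf UC=C\mathbf U$ and $\mathbf US\mathbf U=S$. The definition of $A'$ also gives $A'C-S=(C-A'S)A$. Therefore

$$(1-A'\mathbf U)(C+S\mathbf U)=(C-A'S)-(A'C-S)\mathbf U=(C-A'S)(1-A\mathbf U). \tag{S2}$$

Let $\mathbf D$ act as $1$ on the $+$ branch and as $U$ on the $-$ branch. Comparing blocks gives $C+S\mathbf U=\mathbf DT\mathbf D^\dagger$, and by definition $a=\mathbf D^\dagger x$. Equation (S2) now yields the stability bound and

$$x'=(C+S\mathbf U)x=\mathbf DTa .$$

In particular, $\|x'\|^2=\operatorname{Tr}(T^2\Gamma)$.

Finally, $x-e=A\mathbf Ux$ implies $x'-Ce=(CA+S)\mathbf Ux$. Also,

$$(C-A'S)^\dagger(CA+S)=C(CA+S)-S(SA+C)=A .$$

Thus $\langle e'|x'-Ce\rangle=\langle e|A\mathbf Ux\rangle=\langle e|x\rangle-\|e\|^2$. Taking imaginary parts completes the proof. ∎

The shift $Y'-Y$ does not depend on $U$, so Proposition 4 gives $\|x'\|^2\ge\chi_Y$ for every $T$. The next result approaches this bound using only an estimate of $\Gamma$. Our choice of $T^2$ is the optimiser in Alberti's variational formula [17] for the fidelity of $\Sigma$ and $J\Sigma J$.

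**Proposition 6 (Near-optimal rotation).** Let $\widehat\Gamma$ be Hermitian with $\|\widehat\Gamma-\Gamma\|\le\nu$, where $\nu>0$. Put

$$\Sigma=\widehat\Gamma+2\nu,\qquad\Theta=\Sigma^{1/2}J\,\Sigma^{1/2},\qquad T=\big(\Sigma^{-1/2}|\Theta|\,\Sigma^{-1/2}\big)^{1/2}.$$

Then $JTJ=T^{-1}$, $\|T\|^2\le\|\Sigma\|/\nu$, and

$$\operatorname{Tr}(T^2\Gamma)\le\chi_Y+2\sqrt{3\nu k\,(\|x\|^2+3\nu k)} .$$

*Proof.* We have $\Gamma+\nu\le\Sigma\le\Gamma+3\nu$. Thus $\Sigma$ and $\Theta$ are invertible, and the norm bound follows. Since $\Theta^{-1}=\Sigma^{-1/2}J\Sigma^{-1/2}$,

$$T^2JT^2=\Sigma^{-1/2}|\Theta|\Theta^{-1}|\Theta|\Sigma^{-1/2}=\Sigma^{-1/2}\Theta\,\Sigma^{-1/2}=J .$$

Hence $JT^2J=T^{-2}$, and uniqueness of positive square roots gives $JTJ=T^{-1}$.

Next, $\operatorname{Tr}(T^2\Gamma)\le\operatorname{Tr}(T^2\Sigma)=\|\Theta\|_1$. By Proposition 4 and the Cauchy–Schwarz inequality for the Hilbert–Schmidt norm,

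$$\|\Theta\|_1\le\chi_Y+2\,\|\Sigma^{1/2}-\Gamma^{1/2}\|_2\sqrt{\operatorname{Tr}\Sigma}.$$

The Powers–Størmer inequality [18] states that $\|\Sigma^{1/2}-\Gamma^{1/2}\|_2^2\le\|\Sigma-\Gamma\|_1$, which is at most $3\nu k$. Together with $\operatorname{Tr}\Sigma\le\|x\|^2+3\nu k$, this proves the claim. ∎

## IV. Phase Readout

A rank-one unitary perturbation, of the type studied by Clark [19], converts $Y$ into an isolated eigenphase.

**Proposition 7 (Isolated eigenphase).** For an $L$-stable loop and real $t$, put

$$\gamma=\big(it-\tfrac12\|e\|^2\big)^{-1},\qquad V_t=(1+\gamma|e\rangle\langle e|)V,\qquad\sigma=\frac{2|Y-t|}{\|e\|\,\|x\|}.$$

Then $V_t$ is unitary. If $L\sigma<1$, it has exactly one eigenvalue $e^{i\varphi}$, counted with multiplicity, with $|e^{i\varphi}-1|<1/L$. The state $x/\|x\|$ has weight at most $L^2\sigma^2$ on the other eigenvectors, and

$$\big|\,Y-t+\|x\|^2\sin\varphi\,\big|\le(8L+2)\frac{(Y-t)^2}{\|e\|^2}. \tag{S3}$$

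*Proof.* Unitarity follows from $|1+\gamma\|e\|^2|=1$. By Eq. (S1),

$$\langle e|Vx\rangle=-\langle x|e\rangle=\gamma^{-1}+i(Y-t).$$

Together with $Vx=x-e$, this gives

$$(V_t-1)x=i\gamma(Y-t)e,\qquad\langle x|(V_t-1)|x\rangle=-i(Y-t)+\gamma(Y-t)^2. \tag{S4}$$

Since $|\gamma|\le2/\|e\|^2$, we have $\|(V_t-1)x\|\le\sigma\|x\|$. Some eigenvalue therefore lies within $\sigma<1/L$ of $1$.

Suppose there were two eigenvalues at distance less than $1/L$ from $1$. The span of their eigenvectors would contain a vector $y\ne0$ with $\langle e|Vy\rangle=0$. Then $\|(V-1)y\|=\|(V_t-1)y\|<\|y\|/L$, contradicting stability.

Let $p_j$ be the weights of $x/\|x\|$ on the remaining eigenvalues $\lambda_j$. We know that $\sum_jp_j|\lambda_j-1|^2\le\sigma^2$ and $|\lambda_j-1|\ge1/L$. Hence $\sum_jp_j\le L^2\sigma^2$. Moreover $|\lambda_j-e^{i\varphi}|\le2|\lambda_j-1|$, so

$$\left|\frac{\langle x|V_t|x\rangle}{\|x\|^2}-e^{i\varphi}\right|\le2\sum_jp_j|\lambda_j-1|\le2L\sigma^2 .$$

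Multiplying by $\|x\|^2$, taking imaginary parts and using Eq. (S4) gives Eq. (S3). ∎

We measure the phase with the standard sine window [20].

**Lemma 1 (Phase estimation).** Given an eigenvector of $V_t$ with eigenphase $\varphi$, there is an $N$-query measurement whose outcome satisfies $\mathbb E|e^{i\widehat\varphi}-e^{i\varphi}|^2\le(\pi/2N)^2$.

*Proof.* Prepare a counter modulo $2N+2$ with amplitudes $\beta_j\propto\cos[\pi j/(2N+2)]$ for $|j|\le N$, and zero on the remaining value. Apply $V_t^{\,j}$ conditionally on $j$. This takes $N$ steps, each applying $V_t$, $V_t^\dagger$ or $1$ with one query.

Measure the cyclic shift $\sum_j|j\rangle\langle j+1|$ in its Fourier eigenbasis, and call the outcome $e^{i\widehat\varphi}$. Then

$$\mathbb E|e^{i\widehat\varphi}-e^{i\varphi}|^2=\sum_j(\beta_{j+1}-\beta_j)^2=2-2\cos\frac{\pi}{2N+2}\le\Big(\frac\pi{2N}\Big)^2 .$$ ∎

## V. Error Bound and Optimality

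**Theorem 1 (Upper bound).** For $Q\ge M^{c_*}$, there is an algorithm making at most $Q$ queries that satisfies Eq. (3) for every $U$ obeying (A1) and (A2).

*Proof.* Put $\xi=Q^{-2/3}$. We first assume that every pilot estimate succeeds.

*Step 1: linearisation.* Pilot estimates of the $G(\zeta_l)$, with Proposition 2, give $\widehat\mu$ with $\|\widehat\mu-\mu\|\le\xi<1/\Lambda$. Holding $\widehat\mu$ fixed, define

$$\ell(U)=\Phi(\widehat\mu)+D\Phi(\widehat\mu)\big[\mu^{(n)}(U)-\widehat\mu\big].$$

Taylor's theorem and Proposition 2 give $F-\ell=O^*(\xi^2)$. The derivative of each $\mu_j$ along $\|W\|\le1$ is at most $\rho^2$, and $\|D\Phi(\widehat\mu)-D\Phi(\mu)\|\le\Lambda\xi$. With Proposition 2, this gives $\chi_\ell=\chi+O^*(\xi)$.

Up to a known constant, $\ell=\operatorname{Re}\sum_lv_lG(\zeta_l)$ with known weights $v_l=O^*(1)$. Apply Proposition 3 with

$$Z=\operatorname{diag}(\zeta_l),\qquad\mathbf s=(v_ls)_l,\qquad\mathbf d=(d)_l .$$

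The resulting loop has value $\ell$ up to a known constant. Its parameters $k$, $L=1+3\rho$ and $\|e\|^{\pm1}$ are all $O^*(1)$.

*Step 2: rebalancing.* Since $a=\mathbf D^\dagger(1-V)^{-1}e$, each entry of $\Gamma$ admits a pilot estimate. With $O^*(1)$ queries, obtain a Hermitian $\widehat\Gamma$ within operator-norm distance

$$\nu=\frac{\eta^2}{48k(L^2\|e\|^2+1)}$$

of $\Gamma$. Propositions 5 and 6 give an equivalent loop with $\|T\|=O^*(1)$. From now on, $V,e,x,Y,L$ refer to this loop. The difference $Y-\ell$ is known, and

$$w:=\|x\|^2\le\chi_\ell+\eta/2 .$$

The quantities $L$, $\|e\|^{\pm1}$ and $w^{\pm1}$ are $O^*(1)$, where we use $\|e\|/2\le\|x\|\le L\|e\|$.

*Step 3: calibration.* Obtain pilot estimates $t$ and $\widehat w$ of $Y$ and $w$, each with error at most $\xi$. Then $\sigma=O^*(\xi)$, so Proposition 7 applies. Equation (S3) gives $\sin\varphi=O^*(\xi)$, and hence

$$Y=t-\widehat w\sin\varphi+O^*(\xi^2). \tag{S5}$$

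*Step 4: readout.* Apply the block encoding of $(1-V)^{-1}$ to $e/\|e\|$ and postselect. The success probability is $\Omega(L^{-2})$. Thus $O^*(1)$ queries prepare $x/\|x\|$ with trace-distance error and failure probability at most $Q^{-4}$.

Run Lemma 1 with the remaining $N=Q-O^*(Q^{2/3})$ queries. Let $\widehat Y$ be $t-\widehat w\sin\widehat\varphi$, clipped to $[t-\xi,t+\xi]$. Subtract the known constant $Y-\ell$ and clip to $[-\Lambda,\Lambda]$ to obtain $\widehat F$. Neither clipping increases the error, since the intervals contain $Y$ and $F$ respectively.

*Error.* The outcome distribution is a mixture over the eigenvectors of $V_t$. On the distinguished eigenvector, Eq. (S5) and Lemma 1 bound the root-mean-square error of $\widehat Y$ by $\pi(w+\xi)/(2N)+O^*(\xi^2)$. The other eigenvectors have total weight $O^*(\xi^2)$ and error at most $2\xi$. They add $O^*(\xi^2)$ to the root-mean-square error.

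It remains to account for failures. If state preparation fails, or a computed quantity is undefined or violates the a priori bounds used above, the algorithm stops and outputs $0$. The query budget is therefore always respected. Failed pilot estimates and imperfect preparation together affect the output with probability $O^*(Q^{-4})$, and the error never exceeds $2\Lambda$. They add $O^*(Q^{-2})$. Altogether,

$$\big[\mathbb E(\widehat F-F)^2\big]^{1/2}\le\frac{\pi(\chi+\eta/2)}{2Q}+O^*(Q^{-4/3}),$$

which implies Eq. (3) when $c_*$ is large enough. ∎

Rebalancing does not hide a large circuit in each step. Both $A$ and $A'$ have the form $A_1\otimes P+A_2\otimes P^\perp$, with classically computable $2n\times2n$ unitaries $A_1,A_2$. Also, $e'\in\mathcal K\otimes\operatorname{span}\{s,d\}$. Besides its query, each step therefore needs $O(n^2)$ one- and two-qubit gates and $O(1)$ tests of $P$, probe preparations and phase shifts of the all-zero state. For $s\ne d$, probe preparation means an isometry from a qubit onto $\operatorname{span}\{s,d\}$.

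The lower bound reduces to the $\pi$-corrected Heisenberg limit of Górecki *et al.* [21]. We include their band-limiting argument in the quantitative form needed here.

**Theorem 2 (Local lower bound).** Let $U$ obey (A1) and (A2), and let $Q\ge M^{c_*}$. There is a Hermitian involution $W$ such that every $Q$-query algorithm has root-mean-square error at least $\pi(\chi-\eta)/(2Q)$ on at least one of the inputs

$$U_\tau=Ue^{i\tau W},\qquad|\tau|\le\tau_0=Q^{-2/3}.$$

All these inputs obey (A1) and (A2) with $2\rho$ and $2\Lambda$, and their sensitivities are within $\eta$ of $\chi$.

*Proof.* The derivative of $F$ along $W$ is $\operatorname{Tr}(XW)$ for some Hermitian $X$. Choose $W=\operatorname{sgn}X$, with $\operatorname{sgn}0=1$. The Hamiltonian moves by at most $|\tau|$, so a Neumann series bounds the resolvent by $2\rho$ on the annulus. Differentiating Eq. (1) bounds the first two derivatives of $\mu$, and then of $F$, by $O^*(1)$. This proves the last assertion of the theorem and gives

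$$F(U_\tau)=F(U)+\chi\tau+O^*(\tau^2).$$

We may assume $\chi>\eta$. Purify the algorithm and defer its measurements. Since $U_\tau=U(\cos\tau+iW\sin\tau)$, outcome $y$ has probability $\|\psi_y(\tau)\|^2$, where $\psi_y$ is a vector-valued trigonometric polynomial of degree at most $Q$. Let $\tau_y$ be $(\widehat F_y-F(U))/\chi$, clipped to $[-\tau_0,\tau_0]$. For $|\tau|\le\tau_0$,

$$|\widehat F_y-F(U_\tau)|\ge\chi|\tau_y-\tau|-O^*(Q^{-4/3}). \tag{S6}$$

Fix a Schwartz function $\phi_1$ of unit $L^2$ norm whose Fourier transform is supported in $[-1,1]$. Put $\beta=Q^{5/6}$, $\phi(\tau)=\sqrt\beta\,\phi_1(\beta\tau)$ and

$$\Psi(v)=\bigoplus_y\phi(\tau_y+v)\,\psi_y(\tau_y+v).$$

Then $\int\|\Psi\|^2=1$, and the Fourier transform of $\Psi$ is smooth and supported in $[-Q-\beta,Q+\beta]$. Plancherel's theorem and Wirtinger's inequality on this interval give

$$\int|\phi(\tau)|^2\,\mathbb E_\tau(\tau_y-\tau)^2\,d\tau=\int v^2\|\Psi(v)\|^2dv\ge\frac{\pi^2}{4(Q+\beta)^2}.$$

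For $|\tau|>\tau_0$ we have $(\tau_y-\tau)^2\le4\tau^2\le4|\tau|^5/\tau_0^3$. That region therefore contributes $O(\tau_0^{-3}\beta^{-5})=O(Q^{-13/6})$ to the left side. Hence some $|\tau|\le\tau_0$ satisfies

$$\mathbb E_\tau(\tau_y-\tau)^2\ge\Big(\frac\pi{2Q}\Big)^2\big(1-O(Q^{-1/6})\big).$$

By Eq. (S6) and Minkowski's inequality, the root-mean-square error on this input is at least $\pi\chi/(2Q)-O^*(Q^{-7/6})$. This proves the theorem when $c_*$ is large enough. ∎

**Corollary 1 (General biorthogonal observables).** Suppose the annulus encloses one simple eigenvalue, with $|f_\alpha|\ge f_{\min}>0$. For known $O$ with $\|O\|\le1$, the error bounds of Theorems 1 and 2 hold for the real and imaginary parts of $\operatorname{Tr}(O\Pi)=\langle l_\alpha|O|r_\alpha\rangle/\langle l_\alpha|r_\alpha\rangle$, with $M=2+\rho+1/f_{\min}+1/\eta$.

*Proof.* Define $\widetilde\mu_j$ by Eq. (1) with $G$ replaced by $\widetilde G=\langle d|ROR|s\rangle$. The coefficient of $(z-z_\alpha)^{-2}$ in $\widetilde G$ is $\langle d|\Pi O\Pi|s\rangle=\mu_0\operatorname{Tr}(O\Pi)$. Since $z-z_\alpha=h(u-\mu_1/\mu_0)$,

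$$\operatorname{Tr}(O\Pi)=h\,(\mu_0\widetilde\mu_1-\mu_1\widetilde\mu_0)/\mu_0^2 .$$

This function of four moments satisfies (A2) with $\Lambda=\operatorname{poly}(\rho,1/f_{\min})$. The function $\widetilde G$ and its first two derivatives in $H$ are bounded by $\operatorname{poly}(\rho)$ on the annulus. Proposition 2 therefore applies after increasing $n$ by $O(\log2\rho)$. Finally,

$$\begin{pmatrix}\zeta_l-H&-O\\0&\zeta_l-H\end{pmatrix}^{-1}=\begin{pmatrix}R&ROR\\0&R\end{pmatrix}.$$

Any linear combination of the $G(\zeta_l)$ and $\widetilde G(\zeta_l)$ thus has the form required by Proposition 3, with $\|Z\|\le3$ and resolvent bound $\rho+\rho^2$. Both proofs now apply unchanged. ∎

## VI. Condition Numbers and Exceptional Points

### A. Simple poles

If a holomorphic quantity varies as $\operatorname{Tr}(X\Delta)$, its real and imaginary parts both have condition number $\|X\|_1$. For a simple eigenvalue, first-order perturbation theory [22] gives

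$$\delta z_\alpha=\operatorname{Tr}(\Pi\Delta),\qquad\delta\Pi=\Pi\Delta R_\alpha+R_\alpha\Delta\Pi ,$$

which proves Eq. (6). If the contour encloses only $z_\alpha$, then $R_\alpha=(2\pi i)^{-1}\oint R(z)(z-z_\alpha)^{-1}dz$. Since $|z-z_\alpha|\ge h/2$ on the contour, $\|R_\alpha\|\le2\rho$, and so $\operatorname{cond}f_\alpha\le4\rho\|\Pi\|$.

For Hermitian $H$ and $O$, the vector $R_\alpha O\psi$ is orthogonal to $\psi$, and Eq. (6) equals $2\|R_\alpha O\psi\|$. In the three-level example this is $\sqrt{2(3-4\delta^2)}\le\sqrt6$. There, (A1) holds with $z_0=0$, $h=\delta/4$ and $\rho=8/\delta$.

### B. Separate modes near an exceptional point

Write a general two-mode Hamiltonian as $H=\bar z+\mathcal N$, with $\mathcal N$ traceless and $\Omega^2=\mathcal N_{11}^2+\mathcal N_{12}\mathcal N_{21}$. Then $\Pi_\pm=(1\pm\mathcal N/\Omega)/2$, and the plasmon residues are $f_\pm=(1\pm\mathcal N_{11}/\Omega)/2$. At $\mathcal N=g\sigma_x-ig_{\rm EP}\sigma_z$, direct calculation gives

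$$\|\Pi_\pm\|^2=\frac{|\Omega|^2+g^2+g_{\rm EP}^2}{2|\Omega|^2},\qquad\delta f_\pm=\pm\frac g{4\Omega^3}\operatorname{Tr}\big[(g\sigma_z+ig_{\rm EP}\sigma_x)\Delta\big].$$

The matrix $g\sigma_z+ig_{\rm EP}\sigma_x$ has singular values $|g\pm g_{\rm EP}|$. This proves Eq. (7).

For general $m\ge2$ and $0<\theta<1$, take

$$H=\tfrac12\Big(\sum_{j=1}^{m-1}|j\rangle\langle j+1|+\theta^m|m\rangle\langle1|\Big),\qquad d=|1\rangle,\quad s=|m\rangle .$$

Then $\|H\|=1/2$ and $G(z)=2^{1-m}/[z^m-(\theta/2)^m]$. The residue at $\theta/2$ is $\theta^{1-m}/m$. Differentiating it with respect to the corner entry $\theta^m/2$ gives $\operatorname{cond}f\ge2(m-1)m^{-2}\theta^{1-2m}$, which is the power quoted in the main text.

### C. Uniform reconstruction of the cluster

The remaining statement rests on the classical Hankel reconstruction of poles from moments [10].

**Proposition 8 (Regularity at an EP).** Suppose the annulus encloses a single Jordan block of size $m$, with $c_{m-1}\ne0$. In a neighbourhood of this Hamiltonian, the following are holomorphic functions of $\mu_0,\dots,\mu_{2m-1}$: the mean pole $\bar z$, the coefficients $c_0,\dots,c_{m-1}$, and the coefficients of the rational function $\langle d|\Pi R(z)|s\rangle$.

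*Proof.* Nearby, $\Pi$ still has rank $m$. Let $q(u)=u^m+\sum_{j<m}q_ju^j$ be the characteristic polynomial of $(H-z_0)/h$ on its range. The Cayley–Hamilton theorem gives

$$\sum_{j<m}\mu_{i+j}\,q_j=-\mu_{i+m},\qquad0\le i<m .$$

Changing the centre of the moments from $z_0$ to $\bar z$ transforms the Hankel matrix $(\mu_{i+j})$ by a unit-triangular congruence. At the EP, the new entries are $c_{i+j}/h^{i+j}$, which vanish for $i+j\ge m$. The determinant therefore has modulus $|c_{m-1}/h^{m-1}|^m\ne0$, and the $q_j$ are holomorphic in the moments nearby. The same then holds for

$$\bar z=z_0-\frac{hq_{m-1}}m,\qquad c_j=h^j\sum_{i\le j}\binom ji\Big(\frac{q_{m-1}}m\Big)^{j-i}\mu_i .$$

Finally, $h\langle d|\Pi R(z)|s\rangle=\sum_{j\ge0}\mu_ju^{-j-1}$ for large $|u|$. It is a rational function with denominator $q(u)$, and its numerator is the polynomial part of $q(u)\sum_{j<m}\mu_ju^{-j-1}$. ∎

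On a smaller compact neighbourhood, (A1) and (A2) hold with fixed $\rho$, $\Lambda$ and $K=2m$. Theorems 1 and 2 then apply with one threshold and bounded $\chi$, at the EP and on every side of it.
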